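\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\rHom}{\mathcal{H}\mathit{om}}
\newcommand{\rEnd}{\mathcal{E}\mathit{nd}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\Qch}{\mathsf{Qch}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\bbb}{\mathcal{B}}
\newcommand{\ooo}{\mathcal{O}}
\newcommand{\zzz}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lra}{\longrightarrow}

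\title[Noncommutative blow-ups in arbitrary dimension]{Admissible ideals and noncommutative blow-ups in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $Y$ be the blow-up of a separated scheme $X$ of finite type over a field along a regularly embedded subscheme $Z$ of codimension $c\geq 2$. We prove that the flat deformations of the abelian category $\Qch(Y)$ are precisely the blow-ups of flat deformations of $\Qch(X)$ in admissible lifts of the ideal of $Z$. Admissibility is a single flatness condition in degree two, and it is automatic if $c=2$. For noncommutative deformations of any dimension and in any characteristic, this gives an analogue of Van den Bergh's blow-up of a point on a surface, together with an inverse contraction and Orlov's decomposition.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

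In \cite{vdb} Van den Bergh constructs the blow-up of a noncommutative surface at a point of a commutative divisor. An example of Artin \cite{artin} shows that the ordinary Rees algebra of the point does not give the right answer, since its exceptional locus can collapse to a point. The remedy is to twist the Rees algebra by the invertible bimodule of the divisor. This construction underlies the birational theory of noncommutative surfaces \cite{rss1, rains}, and contraction theorems are known for important classes of surfaces \cite{rss2, rains}.

Extending the construction to more general centres is the goal of a programme of Rogalski \cite{rogalski}. As far as we know, in higher dimension it has remained open which centres can be blown up, and how, even for deformations of commutative varieties. (The na\"ive blow-ups of \cite{krs} exist in every dimension, but they are birationally commutative and behave quite differently from commutative blow-ups.)

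There are two difficulties. In general the centre does not lie on a commutative divisor, so there is nothing to twist with. Moreover, not every centre can be allowed. Indeed, Polishchuk \cite[\S 8]{polishchuk} shows that a Poisson bracket extends to the blow-up of a smooth Poisson subvariety only if the conormal Lie algebras have a very special form (see \cite{lmpz} for a weighted version).

\medskip

In this paper we solve the problem for deformations of schemes. We determine the centres that can be blown up, we construct the blow-up, and we prove that the construction accounts for every deformation of a commutative blow-up exactly once.

\medskip

Let $k$ be a field and let $X$ be a separated scheme of finite type over $k$. Let $Z\subset X$ be a regularly embedded closed subscheme of codimension $c\geq 2$, with ideal $\fa$, and let $f:Y\lra X$ be its blow-up. We do not assume that $X$ or $Z$ is smooth. Let $S$ be a commutative artinian local ring with residue field $k$, not necessarily a $k$-algebra.

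By a theorem of Lowen \cite{lowen}, the flat $S$-deformations of $\Qch(X)$ in the sense of \cite{lvdb} correspond to flat deformations $\aaa$ of $\ooo_X$ as an algebroid stack \cite{kontsevich}. We call such an $\aaa$ a \emph{deformation of $X$} (see \S\ref{pardef}). Locally it is given by a sheaf of flat $S$-algebras, in general noncommutative, which reduces to $\ooo_X$. The central notion of the paper is the following.

\begin{definition}\label{defadm}
A \emph{lift} of an ideal of $\ooo_X$ is a two-sided ideal $I\subset\aaa$ which maps onto it and for which $\aaa/I$ is $S$-flat. A lift $I$ of $\fa$ is \emph{admissible} if there is a lift $J$ of $\fa$ such that $\aaa/JI$ is $S$-flat.
\end{definition}

It is essential that $J$ may differ from $I$. It is however determined by $I$, and we denote it by $\tau I$. Our first result says that flatness in degree two forces flatness in all degrees. It combines Theorem \ref{sequence} and Proposition \ref{global}.

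\begin{theorem}\label{main1}
Let $I$ be an admissible lift of $\fa$. There is a unique sequence $(I_n)_{n\in\Z}$ of lifts of $\fa$ with $I_0=I$ such that, for all $m<n$, the product
$$I_{m,n}=I_{n-1}\cdots I_{m+1}I_m$$
is a lift of $\fa^{n-m}$. If $c=2$, every lift of $\fa$ is admissible.
\end{theorem}

The products $I_{m,n}$ form a $\Z$-algebra which takes the place of the Rees algebra. So the twist comes from the centre itself, and no divisor is needed. For a smooth point of a commutative divisor on a surface we find the products used in \cite{vdb} (Example \ref{exnormal}). Over the dual numbers, admissibility is Polishchuk's condition (Example \ref{expoisson}).

Taking fractions in this $\Z$-algebra produces a deformation $\Bl(\aaa,I)$ of $Y$. Our main result, proved as Theorem \ref{equivalence}, is that nothing else occurs.

\begin{theorem}\label{main2}
There are bijections between the equivalence classes of
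\begin{enumerate}
\item flat deformations of the abelian category $\Qch(Y)$
\item deformations $\bbb$ of $Y$
\item pairs $(\aaa,I)$, where $\aaa$ is a deformation of $X$ and $I$ is an admissible lift of $\fa$
\end{enumerate}
The map from (3) to (2) is $(\aaa,I)\longmapsto\Bl(\aaa,I)$.
\end{theorem}

In particular, admissibility is necessary as well as sufficient, and every noncommutative deformation of a blow-up can be blown down. The latter is a noncommutative counterpart of Horikawa's stability theorem \cite{horikawa}.

Let us indicate how $(\aaa,I)$ is recovered from $\bbb$. Over an affine open subset of $X$, the line bundles $\ooo_Y(n)$ lift to $\bbb$, uniquely up to isomorphism. The lifts of $\ooo_Y$ need not glue, but they form an algebroid on $X$. This is the method of \cite{lowen}, applied relative to $f$. The ideal $I$ consists of the morphisms which factor through a lift of $\ooo_Y(1)$. The passage from a sequence of lifted line bundles to a $\Z$-algebra is an idea of Van den Bergh, developed by De Deken and Lowen \cite{ddl}.

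\medskip

Finally we turn to derived categories. Each quotient $\zzz_n=\aaa/I_n$ is a deformation of $Z$. Theorem \ref{orlov} identifies these quotients as the deformations of the $c-1$ copies of $Z$ in Orlov's formula.

\begin{theorem}\label{main3}
There is a semiorthogonal decomposition of bounded coherent derived categories
$$D^b(\Bl(\aaa,I))=\langle D^b(\aaa),D^b(\zzz_0),\dots,D^b(\zzz_{c-2})\rangle.$$
\end{theorem}

Theorems \ref{main1} and \ref{main2} pass to complete local rings. In \S\ref{parformal} we deduce that Polishchuk's Poisson blow-ups can all be quantized, and we obtain noetherian coordinate algebras for the generic fibres of projective blow-ups. Unlike \cite{vdb}, we do not treat noncommutative spaces which are given without reference to a commutative fibre.

\section{Admissible ideals}

\subsection{Introduction}\label{parintro}

This chapter is ring theoretic. We write $\fm$ for the maximal ideal of $S$, and a bar denotes reduction modulo $\fm$. We fix a flat $S$-algebra $A$ such that $\bar A$ is commutative and noetherian. We also fix an ideal $\fa=(\xi_1,\dots,\xi_c)$ of $\bar A$, with $c\geq 2$, such that the $\xi_i$ form a regular sequence at every prime containing $\fa$. Lifts and admissible lifts are defined as in Definition \ref{defadm}.

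With central variables $T_1,\dots,T_c$ there are the standard presentations \cite[VII, \S 1]{sga6}
\begin{equation}\label{rees}
\bigoplus_n\fa^n=\bar A[T]/(\xi_iT_j-\xi_jT_i),\qquad \bigoplus_n\fa^n/\fa^{n+1}=(\bar A/\fa)[T].
\end{equation}

Our goal is Theorem \ref{sequence}. Its main point is that $\tau I$ is again admissible. In \S\ref{parrel} we describe $\tau I$ through the relations among generators of $I$, and in \S\ref{parkoszul} we turn admissibility into a system of equations. The obstruction to solving these equations along a small extension of $S$ is computed in \S\ref{parobs}. In \S\ref{parseq} we show that it vanishes for $\tau I$. Examples are given in \S\ref{parex}.

\subsection{Flatness and relations}\label{parrel}

A flat $S$-module $N$ is free, and every lift of a basis of $\bar N$ is a basis. If $N$ and $N/M$ are flat, then $M$ is flat and $M\cap\mathfrak{n}N=\mathfrak{n}M$ for each ideal $\mathfrak{n}$ of $S$. We will use the following forms of Nakayama's lemma. They need no finiteness assumption, and they apply to sheaves by passing to stalks.
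\begin{itemize}
\item[(N1)] A morphism which is surjective modulo $\fm$ is surjective.
\item[(N2)] If $N$ is flat and $M\lra N$ is injective modulo $\fm$, then it is injective with flat cokernel.
\item[(N3)] Let $M'\subset M\subset N$ with $N$ and $N/M$ flat. If $M'$ and $M$ have the same image in $\bar N$, then $M'=M$.
\end{itemize}
For (N2), lift a basis of $\bar M$ to $M$. The lifts generate $M$, and they map to part of a basis of $N$.

Let $P$ be a lift of $\fa^n$. By \emph{generators} of $P$ we always mean a family $u=(u_\mu)$ in $P$, indexed by the monomials $\mu$ of degree $n$ in $T$, such that $u_\mu$ lifts $\mu(\xi)$. By (N3) they generate $P$ both as a left and as a right ideal. Let $A[T]_n$ be the module of homogeneous polynomials of degree $n$, and put
$$\Rel(u)=\Big\{\sum r_\mu\mu\in A[T]_n \;\Big|\; \sum r_\mu u_\mu=0\Big\}.$$
The sequence $0\lra\Rel(u)\lra A[T]_n\lra P\lra 0$ remains exact modulo $\fm$. Hence
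\begin{equation}\label{pure}
\Rel(u)\cap\fm A[T]_n=\fm\Rel(u).
\end{equation}
Moreover, by \eqref{rees} and (N1) we have:
\begin{itemize}
\item[(R)] The polynomials $(\xi_iT_j-\xi_jT_i)\nu$, with $i<j$ and $\nu$ a monomial of degree $n-1$, lift to $\Rel(u)$. Any such lifts generate $\Rel(u)$ as a left $A$-module.
\end{itemize}

\begin{lemma}\label{entries}
Let $P$ be a lift of $\fa^n$, $n\geq1$, with generators $u$, and let $J$ be a lift of $\fa$. Then $A/JP$ is flat if and only if $\Rel(u)\subset J[T]_n$. In that case $J$ is the left ideal generated by the coefficients of the elements of $\Rel(u)$.
\end{lemma}

\begin{proof}
Since $A/P$ is flat, $A/JP$ is flat if and only if $P/JP$ is. The surjection $(A/J)[T]_n\lra P/JP$ has a flat source, and it is bijective modulo $\fm$ by \eqref{rees}. So $P/JP$ is flat if and only if the kernel of this map vanishes. The kernel is the image of $\Rel(u)$. The last claim follows from (R) and (N3).
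\end{proof}

In particular, $\tau I$ is well defined for an admissible $I$. Admissibility and the formation of $\tau I$ are compatible with base change in $S$.

\begin{lemma}\label{product}
Let $J$, $Q$ and $P=JQ$ be lifts of $\fa$, $\fa^{n-1}$ and $\fa^n$, with generators $y$, $v$ and $u$. Let $\sum_b r^{ij}_bT_b\in\Rel(y)$ lift $\xi_iT_j-\xi_jT_i$. There are elements $h_{b,\nu}\in A[T]_n$ lifting $T_b\nu$ such that the elements
$$\rho^{ij}_\nu=\sum_b r^{ij}_b\,h_{b,\nu}$$
belong to $\Rel(u)$ and generate it as a left $A$-module.
\end{lemma}

\begin{proof}
We have $y_bv_\nu-u_{T_b\nu}\in P\cap\fm A=\fm P$. So there is a lift $h_{b,\nu}$ of $T_b\nu$ whose image under $A[T]_n\lra P$ is $y_bv_\nu$. Then $\rho^{ij}_\nu$ has image $\sum_b r_b^{ij}y_bv_\nu=0$, and we conclude by (R).
\end{proof}

\subsection{Koszul systems}\label{parkoszul}

Let $J$ be a lift of $\fa$ with generators $y_1,\dots,y_c$. We consider pairs $(z,\gamma)$, where $z_a\in A$ lifts $\xi_a$ and, for $i<j$, the matrix $\gamma^{ij}\in M_c(A)$ lifts the difference of matrix units $e_{ij}-e_{ji}$. The element
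$$\omega^{ij}=\sum_{a,b}z_a\gamma^{ij}_{ab}y_b\in J$$
reduces to $\xi_i\xi_j-\xi_j\xi_i=0$.

\begin{definition}
The pair $(z,\gamma)$ is a \emph{Koszul system} for $J$ if $\omega^{ij}=0$ for all $i<j$.
\end{definition}

Several proofs will go by induction on the length of $S$, the case $S=k$ being trivial. For $S\neq k$ we fix $0\neq\eps\in\fm$ with $\fm\eps=0$, and a prime denotes the image modulo $\eps$. Multiplication by $\eps$ identifies $\bar A$ with $\eps A$. We call $(z,\gamma)$ an \emph{approximate system} if $(z',\gamma')$ is a Koszul system for $J'$. Since $J\cap\eps A=\eps\fa$, this means that
\begin{equation}\label{theta}
\omega^{ij}=\eps\theta^{ij}\quad\text{with}\quad\theta^{ij}\in\fa.
\end{equation}

\begin{lemma}\label{rightideal}
Let $(z,\gamma)$ be an approximate system and put $K=\sum z_aA$. If $A'/K'$ is $S'$-flat, then $K\cap\eps A=\eps\fa$ and $A/K$ is $S$-flat.
\end{lemma}

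\begin{proof}
Clearly $\eps\fa=\eps K\subset K$. Define vectors $s^{ij}\in A^c$ by $s^{ij}_a=\sum_b\gamma^{ij}_{ab}y_b$. Their images over $A'$ are right relations among the $z'_a$, and they lift the Koszul relations. By the argument for (R), applied to the right ideal $K'$, they generate all right relations.

Suppose that $\sum z_at_a\in\eps A$. Then the vector $(t_a)$ is a right linear combination of the $s^{ij}$ modulo $\eps A^c$. Since $\sum_a z_as^{ij}_a=\eps\theta^{ij}$, we get $\sum z_at_a\in\eps\fa$. This proves the first claim.

It follows that for $M=A/K$, multiplication by $\eps$ is an isomorphism $M/\fm M\lra\eps M$. As $M/\eps M$ is $S'$-flat, $M$ is flat by the local flatness criterion.
\end{proof}

\begin{proposition}\label{criterion}
The lift $J$ is admissible if and only if it has a Koszul system $(z,\gamma)$. In that case $\tau J=\sum z_aA$.
\end{proposition}

\begin{proof}
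Suppose $J$ is admissible, and let $z$ be generators of $\tau J$. Choose $r^{ij}\in\Rel(y)$ lifting $\xi_iT_j-\xi_jT_i$. By Lemma \ref{entries}, the coefficients of $r^{ij}-(z_iT_j-z_jT_i)$ lie in $\tau J\cap\fm A=\sum z_a\fm A$. So $r^{ij}=\sum_{a,b}z_a\gamma^{ij}_{ab}T_b$ for a lift $\gamma^{ij}$ of $e_{ij}-e_{ji}$, and $(z,\gamma)$ is a Koszul system.

Conversely, let $(z,\gamma)$ be a Koszul system and put $K=\sum z_aA$. By induction $J'$ is admissible and $K'=\tau J'$. Hence Lemma \ref{rightideal} applies, and $K+\eps A$ is a two-sided ideal. The elements
$$r^{ij}=\sum_b r^{ij}_bT_b,\qquad r^{ij}_b=\sum_az_a\gamma^{ij}_{ab},$$
lie in $K[T]_1$, and they generate $\Rel(y)$ by (R). Thus $\Rel(y)\subset(K+\eps A)[T]_1$, and
\begin{equation}\label{mrel}
\fm\Rel(y)\subset K[T]_1.
\end{equation}

We show that $K$ is two-sided. Let $t\in A$ and write $tz_a\in K+\eps\delta_a$ with $\delta_a\in\bar A$. Since $y_bt-ty_b\in\fm J$, we have $y_bt=\sum_d\lambda_{bd}y_d$ for a matrix $\lambda$ lifting the scalar matrix $\bar t$. The element $\sum_{b,d}r^{ij}_b\lambda_{bd}T_d$ lies in both $\Rel(y)$ and $K[T]_1$, and it has the same reduction as $tr^{ij}$. By \eqref{pure} and \eqref{mrel} we obtain $tr^{ij}\in K[T]_1$. On the other hand
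$$tr^{ij}\equiv\eps(\delta_iT_j-\delta_jT_i)\pmod{K[T]_1}.$$
Since $c\geq2$, all $\eps\delta_a$ lie in $K$, and so $tz_a\in K$.

Hence $K$ is a lift of $\fa$ and $\Rel(y)\subset K[T]_1$. We conclude by Lemma \ref{entries}.
\end{proof}

\subsection{The obstruction to admissibility}\label{parobs}

If $J'$ is admissible, we obtain an approximate system for $J$ by lifting a Koszul system for $J'$ in any way.

\begin{proposition}\label{obstruction}
Let $(z,\gamma)$ be an approximate system for $J$, with $\theta^{ij}$ as in \eqref{theta}. The following conditions are equivalent:
\begin{enumerate}
\item $J$ is admissible
\item there are $\alpha_i\in\bar A$ with $\theta^{ij}\equiv\alpha_i\xi_j-\alpha_j\xi_i$ modulo $\fa^2$ for all $i<j$
\item $\xi_i\theta^{jl}-\xi_j\theta^{il}+\xi_l\theta^{ij}\in\fa^3$ for all $i<j<l$
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\theta^{ij}=\sum_b\theta^{ij}_b\xi_b$. Then
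\begin{equation}\label{rij}
r^{ij}_b=\sum_az_a\gamma^{ij}_{ab}-\eps\theta^{ij}_b
\end{equation}
are the coefficients of an element of $\Rel(y)$ lifting $\xi_iT_j-\xi_jT_i$.

Assume (1). The ideal $\tau J$ maps onto $\tau J'=\sum z'_aA'$, so $z_a-\eps\alpha_a\in\tau J$ for suitable $\alpha_a$. The elements \eqref{rij} lie in $\tau J$ by Lemma \ref{entries}. Hence the coefficients of $\eps(\alpha_iT_j-\alpha_jT_i-\sum_b\theta^{ij}_bT_b)$ lie in $\tau J\cap\eps A=\eps\fa$. This gives (2).

Assume (2). After replacing $z_a$ by $z_a-\eps\alpha_a$ we have $\theta^{ij}\in\fa^2$, say $\theta^{ij}=\sum\xi_a\beta^{ij}_{ab}\xi_b$. Then $(z,\gamma-\eps\beta)$ is a Koszul system, and (1) follows from Proposition \ref{criterion}.

Finally put $G=(\bar A/\fa)[T]$, and consider the Koszul complex $\bigwedge^\bullet G^c$ with differential $(\sum T_ie_i)\wedge-$. Its only cohomology is $G/(T)$, in degree $c$. The classes of the $\theta^{ij}$ in $\fa/\fa^2=G_1$ define an element of $\bigwedge^2G^c$ whose coefficients are linear in $T$. Such an element is a cocycle if and only if it is a coboundary. These two conditions are (3) and (2).
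\end{proof}

\subsection{The sequence of ideals}\label{parseq}

\begin{theorem}\label{sequence}
\begin{enumerate}
\item If $c=2$, every lift of $\fa$ is admissible.
\item If $I$ is admissible, so is $\tau I$.
\item If $I$ is admissible, there is a unique sequence $(I_n)_{n\in\Z}$ of lifts of $\fa$ such that $I_0=I$ and all $A/I_{n+1}I_n$ are flat.
\item For this sequence and $m<n$, the product $I_{m,n}=I_{n-1}\cdots I_m$ is a lift of $\fa^{n-m}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) This follows by induction from Proposition \ref{obstruction}, whose condition (3) is empty for $c=2$.

(2) Put $J=\tau I$. By induction $J'=\tau I'$ is admissible. Choose an approximate system $(z,\gamma)$ for $J$ and put $K=\sum z_aA$. Then $K'=\tau J'$. So $K+\eps A$ is two-sided, and $K\cap\eps A=\eps\fa$ by Lemma \ref{rightideal}.

By assumption $JI$ is a lift of $\fa^2$. Let $u$ be generators of it, and apply Lemma \ref{product} with $Q=I$ and the relations \eqref{rij}. We get generators $\rho^{ij}_{T_l}$ of the left module $\Rel(u)$ with
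\begin{equation}\label{rho}
\rho^{ij}_{T_l}\equiv-\eps\sum_b\theta^{ij}_bT_bT_l\pmod{K[T]_2}.
\end{equation}
Therefore $\Rel(u)\subset(K+\eps A)[T]_2$, and $\fm\Rel(u)\subset K[T]_2$. For $i<j<l$ consider
$$\rho=\rho^{jl}_{T_i}-\rho^{il}_{T_j}+\rho^{ij}_{T_l}\in\Rel(u).$$
Its reduction is
$$(\xi_jT_l-\xi_lT_j)T_i-(\xi_iT_l-\xi_lT_i)T_j+(\xi_iT_j-\xi_jT_i)T_l=0.$$
By \eqref{pure} we have $\rho\in\fm\Rel(u)\subset K[T]_2$. Comparing with \eqref{rho} and using $K\cap\eps A=\eps\fa$, we find
$$\sum_b\big(\theta^{jl}_bT_i-\theta^{il}_bT_j+\theta^{ij}_bT_l\big)T_b\in\fa[T]_2.$$
Substituting $\xi$ for $T$ gives condition (3) of Proposition \ref{obstruction}. So $J$ is admissible.

(3) By (2) we can put $I_n=\tau^nI$ for $n\geq0$. In the opposite ring $I_1$ is admissible, and its image under $\tau$ is $I_0$. Applying (2) there produces $I_{-1},I_{-2},\dots$. Uniqueness follows from Lemma \ref{entries} for $A$ and for its opposite.

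(4) Put $I_{m,m}=A$. We use induction on $n-m$, the case $n=m+1$ being clear. Suppose that $I_{m,n-1}$ and $I_{m,n}=I_{n-1}I_{m,n-1}$ are lifts. By Lemma \ref{entries}, the relations among generators of $I_{n-1}$ have their coefficients in $I_n$. By Lemma \ref{product}, the same holds for the relations among generators of $I_{m,n}$. So $A/I_nI_{m,n}$ is flat, again by Lemma \ref{entries}.
\end{proof}

\subsection{Examples}\label{parex}

\begin{example}\label{expoisson}
Let $S=k[\eps]/(\eps^2)$, and write commutators in $A$ as $[s,t]=\eps\{\bar s,\bar t\}$. If $\fa$ has a lift $I$, then $\{\bar A,\fa\}\subset\fa$. Generators $y$ of $I$ give the approximate system $z=y$, $\gamma^{ij}=e_{ij}-e_{ji}$, for which $\theta^{ij}=\{\xi_i,\xi_j\}$. So $I$ is admissible if and only if
\begin{equation}\label{degenerate}
\xi_i\{\xi_j,\xi_l\}+\xi_j\{\xi_l,\xi_i\}+\xi_l\{\xi_i,\xi_j\}\in\fa^3\quad\text{for all } i,j,l.
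\end{equation}
This is the degeneracy condition on the conormal Lie algebra in \cite[\S 8]{polishchuk}. It fails for instance at the origin for the Heisenberg bracket $\{\xi_1,\xi_2\}=\xi_3$.
\end{example}

\begin{example}\label{exnormal}
Let $y$ be generators of a lift $I$. Let $\sigma$ be an $S$-algebra automorphism of $A$ reducing to the identity, and suppose that $\sigma(y_j)=y_j$ and $y_jt=\sigma(t)y_j$ for all $j\geq2$ and $t\in A$. Then $z=\sigma(y)$, $\gamma^{ij}=e_{ij}-e_{ji}$ is a Koszul system. Hence $I$ is admissible and $I_n=\sigma^n(I)$. For $c=2$, the $I_{m,n}$ are the products which appear in the twisted Rees algebra of \cite[\S 1.1]{vdb}.

For instance, let $0\neq\hbar\in\fm$, and let $A$ be generated by $y_1,\dots,y_c$ with $[y_1,y_j]=\hbar y_j$ and $[y_i,y_j]=0$ for $i,j\geq2$. For $I=(y_1,\dots,y_c)$ we get
$$I_n=(y_1-n\hbar,\,y_2,\dots,y_c).$$
Here $I/I^2\cong S\oplus(S/\hbar)^{c-1}$, so already the square of $I$ fails to be a lift.
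\end{example}

\section{Deformations of blow-ups}

We return to the blow-up $f:Y\lra X$ of the introduction. Let $E$ be the exceptional divisor and put $\ooo(n)=\ooo_Y(-nE)$. We have
\begin{equation}\label{direct}
Rf_*\ooo(n)=\fa^n\quad(n\geq0),\qquad Rf_*\ooo(-1)=\ooo_X.
\end{equation}
The first equality is in \cite[VII, \S 3]{sga6}. The second follows from it, since $Rf_*\ooo_E(-1)=0$ for $c\geq2$.

After some preliminaries in \S\ref{pardef}, we construct the blow-up in \S\ref{parup} and the blow-down in \S\ref{pardown}. In \S\ref{parequiv} we prove that they are inverse to each other. The last two sections deal with derived categories and with formal deformations.

\subsection{Deformations of schemes}\label{pardef}

An \emph{algebroid stack} is a stack of linear categories which locally has objects, and in which any two objects are locally isomorphic. We use the Zariski topology.

\begin{definition}
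A \emph{deformation} of $X$ is an $S$-linear algebroid stack $\aaa$ with $S$-flat sheaves of morphisms, together with an $S$-linear morphism $P\longmapsto\bar P$ to the stack of invertible $\ooo_X$-modules which induces isomorphisms
$$k\otimes_S\rHom(P,Q)\cong\rHom(\bar P,\bar Q).$$
\end{definition}

A morphism in $\aaa$ is invertible as soon as its reduction is. If $P\in\aaa(U)$, then $\rHom(P,-)$ identifies $\aaa|_U$ with the stack of locally free right $\rEnd(P)$-modules of rank one. A morphism between two deformations which is compatible with reduction is fully faithful by (N1) and (N2), and hence is an equivalence.

\begin{theorem}[Lowen {\cite[\S 3.4, \S 3.6]{lowen}}]\label{lowenthm}
For a quasi-compact separated $k$-scheme, the equivalence classes of its deformations are in bijection with the equivalence classes of flat abelian $S$-deformations of its category of quasi-coherent sheaves.
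\end{theorem}

The next two lemmas are standard. The second is an instance of the obstruction theory of \cite{lowenobs}.

\begin{lemma}\label{acyclic}
Let $F$ be a sheaf of flat $S$-modules on a space $V$ with $H^1(V,\bar F)=0$. Then $\Gamma(V,F)$ is flat, and $M\otimes_S\Gamma(V,F)=\Gamma(V,M\otimes_SF)$ for every finitely generated $S$-module $M$.
\end{lemma}

\begin{proof}
By induction on the length of $M$ we have $H^1(V,M\otimes_SF)=0$. So the functor $M\longmapsto\Gamma(V,M\otimes_SF)$ is exact, which implies both claims.
\end{proof}

\begin{lemma}\label{lifting}
Let $\aaa$ be a deformation of a $k$-scheme $V$ with $H^1(V,\ooo_V)=H^2(V,\ooo_V)=0$. Every invertible sheaf on $V$ lifts to an object of $\aaa(V)$, which is unique up to isomorphism.
\end{lemma}

\begin{proof}
The local lifts of an object given modulo $\eps$ form a gerbe with band $1+\eps\ooo_V\cong\ooo_V$. This gerbe has a global object, so existence follows by induction. Given two lifts, the identity of the reduction lifts to a morphism between them by Lemma \ref{acyclic}.
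\end{proof}

A two-sided ideal $I$ of $\aaa$ amounts to sheaves of two-sided ideals in $\rEnd(P)$, for all local objects $P$, which are respected by restriction and by isomorphisms. Products and flatness are taken in these sheaves of rings, so Definition \ref{defadm} makes sense. When $P$ is fixed we write $A=\rEnd(P)$, and we keep the letter $I$ for the ideal in $A$.

\begin{proposition}\label{global}
Theorem \ref{sequence} holds for lifts of $\fa$ in a deformation $\aaa$ of $X$.
\end{proposition}

\begin{proof}
Uniqueness and the flatness of the products can be checked on stalks. By uniqueness, ideals $\tau I$ constructed locally glue and are respected by isomorphisms. So we may work with a sheaf $A$ on an affine open $U$ where $\fa$ has generators as in \S\ref{parintro}.

By Lemma \ref{acyclic}, $\Gamma=\Gamma(U,-)$ takes lifts to lifts. If $I$ is admissible and $J=\tau I$, then $\Gamma(J)\Gamma(I)=\Gamma(JI)$ by (N3). So $\Gamma(I)$ is admissible and $\tau\Gamma(I)=\Gamma(J)$. Conversely, if $J$ is any lift for which $\Gamma(J)$ is admissible, then a Koszul system $(z,\gamma)$ for $\Gamma(J)$ is a Koszul system on every stalk. By Proposition \ref{criterion} the sheaf $J$ is admissible, with $\tau J=\sum z_aA$. This transfers parts (1) and (2) of the theorem, and (3) follows as before.
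\end{proof}

\subsection{Blowing up}\label{parup}

Let $\aaa$ be a deformation of $X$ and let $I$ be an admissible lift of $\fa$. Identify $Y\setminus E$ with $X\setminus Z$, and let $g$ be its inclusion into $Y$. As $E$ is a Cartier divisor, $g$ is affine and $\ooo_Y\lra g_*\ooo$ is injective.

Fix $P\in\aaa(U)$. On $V=f^{-1}U$ we have the sheaf of rings
$$A^\circ=g_*(A|_{U\setminus Z}),$$
which receives a morphism from $f^{-1}A$. By Lemma \ref{acyclic} it is flat with reduction $g_*\ooo$. The blow-up will be a subsheaf of $A^\circ$.

Let $q\in V$. In the next two statements all ideals stand for their stalks at $f(q)$. We say that $w\in I_{m,n}$ is a \emph{denominator} if $\bar w\in\fa^{n-m}$ generates $\ooo(n-m)$ at $q$. Denominators are invertible in $A^\circ_q$. Put
$$B_q=\{w^{-1}v\mid n\geq0,\ v,w\in I_{0,n},\ w\text{ a denominator}\}\subset A^\circ_q.$$

\begin{lemma}\label{ore}
Let $w\in I_{0,m}$ be a denominator and let $n\geq0$. There are an integer $N\geq m,n$ and a denominator $t\in I_{n,N}$ with $tI_{0,n}\subset I_{m,N}w$.
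\end{lemma}

\begin{proof}
For each $d\geq0$ choose $t_d\in I_{d,d+m}$ lifting $\bar w$. Given $v\in I_{0,d}$, choose $v_1\in I_{m,d+m}$ lifting $\bar v$. Then $t_dv-v_1w$ lies in $I_{0,d+m}\cap\fm A$, which equals $\fm I_{0,d+m}$ by Proposition \ref{global}. Hence
$$t_dI_{0,d}\subset I_{m,d+m}w+\fm I_{0,d+m}.$$
If $\fm^l=0$, we can take $N=n+lm$ and $t=t_{n+(l-1)m}\cdots t_{n+m}t_n$.
\end{proof}

\begin{proposition}\label{fractions}
$B_q$ is a flat $S$-subalgebra of $A_q^\circ$ with reduction $\ooo_{Y,q}$.
\end{proposition}

\begin{proof}
Consider fractions $w_1^{-1}v_1$ and $w^{-1}v$ with $v_1,w_1\in I_{0,n}$ and $v,w\in I_{0,m}$. Take $t$ as in Lemma \ref{ore}, and write $tv_1=v_2w$ and $tw_1=w_2w$ with $v_2,w_2\in I_{m,N}$. Then
$$w_1^{-1}v_1\cdot w^{-1}v=(tw_1)^{-1}v_2v,\qquad w_1^{-1}v_1+w^{-1}v=(tw_1)^{-1}(tv_1+w_2v).$$
So $B_q$ is a subalgebra. Its image in $(g_*\ooo)_q$ is the homogeneous localization of $\bigoplus\fa^n$ at $q$, that is, $\ooo_{Y,q}$.

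Suppose that $w^{-1}v$ reduces to zero in $(g_*\ooo)_q$. Then $\bar t\bar v=0$ for some denominator $t\in I_{m,N}$. Hence $tv\in I_{0,N}\cap\fm A=\fm I_{0,N}$, and $w^{-1}v=(tw)^{-1}tv\in\fm B_q$. So $B_q\lra A^\circ_q$ is injective modulo $\fm$, and we conclude by (N2).
\end{proof}

A denominator at $q$ is a denominator at all nearby points. Therefore the $B_q$ are the stalks of a subsheaf $B=B_P$ of $A^\circ$. It contains the image of $f^{-1}A$, and an isomorphism $P\lra Q$ carries $B_P$ to $B_Q$.

We now define a prestack on $Y$. Its objects over an open set $W$ are the objects $P$ of $\aaa$ defined on an open set containing $f(W)$; we denote them by $f^*P$. The morphisms $f^*P\lra f^*Q$ are the sections of $g_*(\rHom(P,Q)|_{X\setminus Z})$ over $W$ which locally have the form $\varphi b$, with $\varphi:P\lra Q$ a local isomorphism on $X$ and $b$ a section of $B_P$. By the remarks above, these sections are closed under sums and composition, and they form a sheaf locally isomorphic to $B_P$.

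\begin{definition}
The \emph{blow-up} $\Bl(\aaa,I)$ is the stack associated to this prestack, with the reduction $f^*P\longmapsto f^*\bar P$.
\end{definition}

By Proposition \ref{fractions} it is a deformation of $Y$. For $n\geq0$ we put
\begin{equation}\label{Ln}
L_n=I_{0,n}B\subset B.
\end{equation}
This is an $f^{-1}A$-$B$-bimodule, and $L_{n+1}=I_nL_n$. If $w\in I_{0,n}$ is a denominator at $q$, then $L_n=wB$ near $q$. So $L_n$ is a locally free right $B$-module of rank one, with reduction $\ooo(n)\subset\ooo_Y$.

\subsection{Blowing down}\label{pardown}

Let $\bbb$ be any deformation of $Y$. For $U\subset X$ open, let $\aaa(U)$ be the full subcategory of $\bbb(f^{-1}U)$ of objects $L$ such that $\bar L$ is trivial locally over $U$.

\begin{proposition}\label{down}
With the reduction $L\longmapsto f_*\bar L$, the stack $\aaa$ is a deformation of $X$. The morphisms which locally on $X$ factor through a lift of $\ooo(1)$ form an admissible lift $I$ of $\fa$.
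\end{proposition}

\begin{proof}
Let $U$ be affine and $V=f^{-1}U$. By \eqref{direct} we have $H^i(V,\ooo(n))=0$ for $i>0$ and $n\geq-1$. The first claim now follows from Lemmas \ref{acyclic} and \ref{lifting}.

Choose lifts $L_n\in\bbb(V)$ of $\ooo(n)$ for $n\geq0$. Put $F_{m,n}=f_*\rHom(L_m,L_n)$ and $A=F_{0,0}$. By Lemma \ref{acyclic} and \eqref{direct}, the sheaf $F_{m,n}$ is flat with reduction $\fa^{n-m}$ for $n\geq m$. Likewise $F_{n+1,n}$ is flat with reduction $\ooo_U$, and the inclusion $\ooo(n+1)\subset\ooo(n)$, which generates this reduction, lifts to a morphism $s_n:L_{n+1}\lra L_n$.

Composition with $s_n$ gives maps
\begin{equation}\label{twoiso}
F_{n,n}\lra F_{n+1,n}\longleftarrow F_{n+1,n+1}.
\end{equation}
They are bijective modulo $\fm$, hence bijective. So with $\sigma_n=s_0\cdots s_{n-1}:L_n\lra L_0$ we get, by composition, ring isomorphisms $\phi_n:F_{n,n}\lra A$ satisfying $\sigma_nb=\phi_n(b)\sigma_n$. Put
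$$I_n=\phi_n(s_nF_{n,n+1}).$$
By \eqref{twoiso}, $s_nF_{n,n+1}$ consists of all endomorphisms of $L_n$ which locally factor through $L_{n+1}$. It is therefore a two-sided ideal, and by (N2) it is a lift of $\fa$. Since $L_1$ is unique up to isomorphism, $I_0$ does not depend on the choices, and it is the ideal $I$ of the statement.

For $u\in F_{0,n}$ and $v\in F_{n,n+1}$ we have $\phi_n(s_nv)\,\sigma_nu=\sigma_{n+1}vu$. Hence $I_{n-1}\cdots I_0\subset\sigma_nF_{0,n}$. Both sides map onto $\fa^n$, and $A/\sigma_nF_{0,n}$ is flat by (N2). So by (N3)
\begin{equation}\label{sections}
I_{n-1}\cdots I_0=\sigma_nF_{0,n}.
\end{equation}
In particular $A/I_1I_0$ is flat. Starting from $L_n$ instead of $L_0$, we see that every $A/I_{n+1}I_n$ is flat. Thus $I$ is locally admissible. The ideals $\tau I$ glue by uniqueness, so $I$ is admissible, and $I_n=\tau^nI$.
\end{proof}

We call $(\aaa,I)$ the \emph{blow-down} of $\bbb$.

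\subsection{Relation between deformations of $X$ and of $Y$}\label{parequiv}

\begin{theorem}\label{equivalence}
Blowing up and blowing down are mutually inverse up to canonical equivalence, and they commute with base change in $S$. Consequently there are bijections between the equivalence classes of
\begin{enumerate}
\item flat deformations of the abelian category $\Qch(Y)$
\item deformations of $Y$
\item deformations of $X$ equipped with an admissible lift of $\fa$
\end{enumerate}
\end{theorem}

\begin{proof}
Both constructions are natural with respect to equivalences. They are mutually inverse by Propositions \ref{updown} and \ref{downup} below. After a base change, the comparison morphisms are morphisms of deformations, hence equivalences, and the ideals agree by (N3). The bijection between (1) and (2) is Theorem \ref{lowenthm}.
\end{proof}

\begin{proposition}\label{updown}
The blow-down of $\Bl(\aaa,I)$ is equivalent to $(\aaa,I)$.
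\end{proposition}

\begin{proof}
The functor $P\longmapsto f^*P$ is a morphism of deformations from $\aaa$ to the blow-down, so it is an equivalence. In particular $A=f_*B$. To compute the ideal, we may suppose that $\bar P$ is trivial and identify objects over $V$ with locally free right $B$-modules of rank one. Then the module $L_1=IB$ of \eqref{Ln} lifts $\ooo(1)$, and we can take its inclusion into $B$ for $s_0$. So the ideal of the blow-down is $f_*(IB)$. This is a lift of $\fa$ containing $I$, and it equals $I$ by (N3).
\end{proof}

\begin{proposition}\label{downup}
If $(\aaa,I)$ is the blow-down of $\bbb$, then $\Bl(\aaa,I)$ is equivalent to $\bbb$.
\end{proposition}

\begin{proof}
We use the notation of the proof of Proposition \ref{down}. The stacks $\aaa$ and $\bbb$ coincide on $X\setminus Z=Y\setminus E$. Restriction to this open set gives a morphism $\rEnd_\bbb(L_0)\lra A^\circ$. By (N2) it is injective with flat cokernel.

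Let $q\in V$, and let $v,w\in I_{0,n}$ with $w$ a denominator at $q$. By \eqref{sections} we can write $v=\sigma_nv_1$ and $w=\sigma_nw_1$ for morphisms $v_1,w_1:L_0\lra L_n$. The reduction of $w_1$ is invertible near $q$, hence so is $w_1$. Since $\sigma_n$ is invertible outside $E$, we get
$$w^{-1}v=w_1^{-1}v_1\in\rEnd_\bbb(L_0)_q.$$
So $B_{L_0}\subset\rEnd_\bbb(L_0)$, and equality holds by (N3). Therefore $f^*L\longmapsto L$ defines a morphism of deformations $\Bl(\aaa,I)\lra\bbb$, which is an equivalence.
\end{proof}

Already for surfaces, the exceptional curve is in general only a one-sided module \cite[\S 1.1]{vdb}. The operation $\tau$ measures this precisely.

\begin{corollary}
The ideal of $E$ has a lift in $\Bl(\aaa,I)$ if and only if $\tau I=I$.
\end{corollary}

\begin{proof}
If $\tau I=I$, then $I_{0,n}=I^n$. For a denominator $x\in I$ we have $x^{-1}(w^{-1}v)x=(wx)^{-1}vx\in B_q$. So $L_1=xB$ is two-sided, and it is the required lift.

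Conversely, let $\fe\subset B$ be a lift. A section of $\fe$ lifting a local equation of $E$ generates $\fe$ on both sides by (N3), and it is not a zero divisor by (N2). So $\fe$ and $\fe^2$ are locally free right modules lifting $\ooo(1)$ and $\ooo(2)$. By Proposition \ref{updown} we have $I=f_*\fe$. By Lemma \ref{acyclic} and (N2), $f_*(\fe^2)$ is a lift of $\fa^2$. It contains $I^2$, so it equals $I^2$, and $\tau I=I$.
\end{proof}

\subsection{The derived category}\label{parderived}

We use right modules over algebroids, and refer to \cite[Chapter 2]{ks} for the formalism of modules and bimodules. The $\aaa$-modules annihilated by $\fm$ are the $\ooo_X$-modules. An $\aaa$-module is \emph{coherent} if it is locally finitely presented, or equivalently if the quotients of its $\fm$-adic filtration are coherent $\ooo_X$-modules. Let $D^b(\aaa)$ be the derived category of $\aaa$-modules with bounded coherent cohomology. As a triangulated category it is generated by the image of the forgetful functor $\iota:D^b(X)\lra D^b(\aaa)$.

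Put $\bbb=\Bl(\aaa,I)$. Let $\zzz_n$ be the stack associated to $\aaa/I_n$; it is a deformation of $Z$. The bimodules $L_n$ of \eqref{Ln} are natural in $P$, so they are $f^{-1}\aaa$-$\bbb$-bimodules. Since $L_{n+1}=I_nL_n$, the quotient $C_n=L_n/L_{n+1}$ is an $f^{-1}\zzz_n$-$\bbb$-bimodule. It is $S$-flat with reduction $\ooo_E(n)$. Define
$$\Phi(M)=f^{-1}M\otimes^L_{f^{-1}\aaa}L_0,\qquad\Phi_n(M)=f^{-1}M\otimes^L_{f^{-1}\zzz_n}C_n.$$

\begin{theorem}\label{orlov}
The functors $\Phi,\Phi_0,\dots,\Phi_{c-2}$ are fully faithful on the bounded coherent derived categories, and there is a semiorthogonal decomposition
$$D^b(\bbb)=\langle\Phi D^b(\aaa),\Phi_0D^b(\zzz_0),\dots,\Phi_{c-2}D^b(\zzz_{c-2})\rangle.$$
\end{theorem}

\begin{proof}
The right adjoints are $\Psi=Rf_*R\rHom_\bbb(L_0,-)$ and $\Psi_n=Rf_*R\rHom_\bbb(C_n,-)$.

First let $S=k$, where $\Phi_n$ makes sense for all $n\in\Z$. The theorem of Orlov \cite{orlov}, in its form for regular embeddings \cite{thomason}, \cite[\S 6]{bs}, says that these functors are fully faithful and that
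$$D^b(Y)=\langle\Phi_{1-c}D^b(Z),\dots,\Phi_{-1}D^b(Z),\Phi D^b(X)\rangle.$$
Tensor this decomposition with $\ooo(c-1)$. We see that the images of $\Phi_0,\dots,\Phi_{c-2}$ are semiorthogonal, and that they generate together with the objects $\Phi(M)(c-1)$. The cone of $\Phi(M)(c-1)\lra\Phi(M)$ is an iterated extension of the objects $\Phi_n(M\otimes^L\ooo_Z)$ with $0\leq n\leq c-2$, so the categories in the statement generate. For these $n$ we also have
$$\Psi_n\Phi(M)=M\otimes^LRf_*\ooo_E(-n-1)[-1]=0.$$
This proves the theorem for $S=k$.

Now let $S$ be arbitrary. The algebroids and the bimodules $L_0$, $C_n$ are $S$-flat, so their derived reductions are their ordinary reductions. By associativity of the derived tensor product and by adjunction, each of $\Phi,\Phi_n,\Psi,\Psi_n$ therefore commutes with $\iota$, compatibly with the adjunction units. The images of $\iota$ generate, so these functors preserve the bounded coherent categories. For the same reason the units $\mathrm{id}\lra\Psi\Phi$ and $\mathrm{id}\lra\Psi_n\Phi_n$ are isomorphisms, $\Psi_n\Phi=0$ for $0\leq n\leq c-2$, and $\Psi_n\Phi_m=0$ for $0\leq m<n\leq c-2$. Finally, the triangulated subcategory generated by the $c$ components contains $\iota D^b(Y)$, so it is all of $D^b(\bbb)$.
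\end{proof}

\subsection{Formal deformations}\label{parformal}

Now let $S$ be a complete noetherian local ring with residue field $k$. Deformations, objects and admissible lifts over $S$ are by definition compatible systems over the rings $S/\fm^l$. Since the equivalences in Theorem \ref{equivalence} are canonical and commute with base change, the bijection between its items (2) and (3) persists.

By a \emph{quantization} of a Poisson bracket on a complex variety we mean a deformation over $\mathbb{C}[[\hbar]]$ whose commutator is $\hbar\{-,-\}$ modulo $\hbar^2$.

\begin{corollary}
Let $X$ and $Z$ be smooth over $\mathbb{C}$, and let $\{-,-\}$ be a Poisson bracket on $X$. The bracket has a quantization containing an admissible lift of $\fa$ if and only if $\fa$ is a Poisson ideal satisfying \eqref{degenerate}.
\end{corollary}

\begin{proof}
Necessity is Example \ref{expoisson}. Conversely, under these conditions the bracket extends to $Y$ \cite[\S 8]{polishchuk}. Every Poisson bracket on a smooth complex variety has a quantization by an algebroid stack \cite{kontsevich, yekutieli}. Blow down a quantization of $Y$. The result induces the given bracket on $X\setminus Z$, and hence on $X$.
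\end{proof}

To obtain algebras over a field, suppose that $X$ is projective and that $H^1(X,\ooo_X)=H^2(X,\ooo_X)=0$. Choose an ample invertible sheaf $M$ such that $(f^*M)(1)$ is ample and $H^1(X,\fa^dM^{\otimes d})=0$ for all $d\geq0$. By \eqref{direct} and the vanishing theorems of Serre and Fujita, any sufficiently high power of an ample sheaf will do.

Let $\aaa$ be a deformation of $X$ over $S$ with an admissible lift $I$. Lifting step by step as in Lemma \ref{lifting}, we obtain objects $P_n$ which reduce to $M^{\otimes n}$, for $n\in\Z$. For $m\leq n$, let
$$R_{m,n}\subset\mathrm{Hom}(P_m,P_n)$$
consist of the morphisms which lie in $I_{m,n}$ modulo every power of $\fm$. As $I_{n,l}I_{m,n}=I_{m,l}$, these modules form a subalgebra $R$ of the coordinate $\Z$-algebra of $\aaa$. Recall that a $\Z$-algebra is \emph{noetherian} if its rows and columns are noetherian graded modules.

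\begin{proposition}
The $\Z$-algebra $R$ is noetherian, and $R_{m,n}$ is a finite free $S$-module with reduction $\Gamma(Y,(f^*M)(1)^{\otimes(n-m)})$. If $S$ is a domain with field of fractions $F$, then $F\otimes_SR$ is a noetherian $\Z$-algebra over $F$ with the same Hilbert function as the section ring of $(f^*M)(1)$.
\end{proposition}

\begin{proof}
The claim about $R_{m,n}$ follows from Lemma \ref{acyclic} and \eqref{direct} by passing to the limit. So $k\otimes_SR$ is the $\Z$-algebra of the section ring $G$ of an ample sheaf on $Y$, and $G$ is a finitely generated commutative $k$-algebra.

Filter a row or a column of $R$ by the powers of $\fm$. The associated graded module is the noetherian ring $(\mathrm{gr}\,S)\otimes_kG$. A graded submodule $N$, with the induced filtration, gives a homogeneous ideal $\mathrm{gr}\,N$ of this ring. Lift finitely many homogeneous generators of $\mathrm{gr}\,N$ to $N$, and let $N_1$ be the submodule they generate. In each component $R_{m,n}$, the module $N$ lies in the $\fm$-adic closure of $N_1$. Submodules of a finite $S$-module are closed, so $N=N_1$. Hence $R$ is noetherian, and so is its localization $F\otimes_SR$.
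\end{proof}

\end{document}
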